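\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}

\title{Convergence of Koebe's Iteration for Domains of Arbitrary Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Koebe's iteration, which approximates the conformal map of a planar domain onto a circle domain by making one boundary component round at a time. For finitely connected $K$-quasiconformal images of circle domains, we prove that the error after $m$ cycles is at most $Cm^{-\alpha/K^2}$ with absolute constants $C$ and $\alpha$. The bound does not depend on the number of components, their sizes or their distances, and no bound with this property can decay faster than $1/m$. For infinitely connected quasiconformal images of circle domains, we prove that the iteration converges uniformly. A countably connected example shows that the hypothesis of quasiconformality cannot be omitted.
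\end{abstract}

\section{Introduction}

We consider a domain $\Omega\subset\Ch$ with $\infty\in\Omega$, and we denote by $E_i$, $i\in I$, the components of $\Ch\setminus\Omega$ that contain more than one point. A conformal map $F$ of $\Omega$ is called \emph{normalized} if
\[
 F(z)=z+O(1/z)\qquad\text{as } z\to\infty .
\]
The aim is to construct such a map onto a \emph{circle domain}, that is, onto a domain whose complementary components are closed disks and points.

Koebe \cite{Koe10,Koe20} proposed to do this with Riemann maps alone. Given indices $i_1,i_2,\ldots\in I$, one sets
\begin{equation}\label{eq:koebe}
 F_0=\id,\qquad F_k=g_k\circ F_{k-1}.
\end{equation}
Here $g_k$ is the normalized conformal map onto the exterior of a disk, defined on the exterior of the complementary component of $F_{k-1}(\Omega)$ that corresponds to $E_{i_k}$. Each step makes one component round and deforms all the others, so every component has to be treated again and again. If $\Omega$ is finitely connected and the indices run through $I$ cyclically, then $F_k$ converges to the normalized map onto a circle domain.

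This paper addresses two questions which the classical theory leaves open. Can the number of cycles needed for a given accuracy be bounded when the components are numerous and arbitrarily close to each other? And does the iteration converge when there are infinitely many components?

\subsection{Circle domains and the role of the iteration}

Koebe conjectured in 1908 that every domain is conformally equivalent to a circle domain. For finitely connected domains he proved this, together with the uniqueness of the normalized map \cite{Koe20}. Sibner \cite{Sib68} proved existence for quasiconformal images of circle domains, and He and Schramm \cite{HS93} proved existence and uniqueness for countably connected domains. A proof of the full conjecture was recently announced in \cite{Ope26}. We refer to \cite{Nta26} for a survey.

The usual approach to infinite connectivity is to approximate $\Omega$ by finitely connected domains, map these onto circle domains, and pass to a limit. The outcome can depend on the approximation \cite{Raj21}, and these arguments do not describe the behaviour of \eqref{eq:koebe}. Koebe himself extended an iterative procedure to infinitely connected slit domains that are symmetric with respect to a line \cite{Koe22}. We know of no convergence theorem for \eqref{eq:koebe} in infinite connectivity without such a symmetry.

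In finite connectivity, the iteration is a standard numerical method, see for instance \cite{Nas14}. It also appears in the recent work of Luo \cite{Luo26}, who shows that a Loewner energy of multiply connected domains does not increase along it.

\subsection{Known error bounds and their limitations}

The classical error bound is due to Gaier \cite{Gai59}, see also Henrici \cite[Chapter~17]{Hen86}. Suppose that the disks of the limiting circle domain stay disjoint when each is dilated about its centre by a factor $\theta>1$. Then the error after $m$ cycles is at most $\gamma\theta^{-4m}$, where $\gamma$ depends on the circle domain. Andreev and McNicholl \cite{AM11} obtained a geometric bound in terms of $\Omega$ itself.

These bounds come from the reflection principle. After $m$ cycles, the error is a conformal map outside the disks obtained by reflecting the original disks about $m$ times in each other. It is estimated by the total area of these disks, which decreases geometrically because every reflection loses a collar.

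As $\theta\to1$ this argument gives nothing, for two different reasons. Between two almost tangent disks, the reflected disks shrink only like $1/m$. More seriously, if the disks nearly fill a region, their reflections lose hardly any area. A bound that is uniform in the configuration must therefore come from cancellations.

\subsection{Overview of the results and the method}

We answer both questions for quasiconformal images of circle domains, without any assumption on the separation of the components. Theorem~\ref{th:finite} gives a polynomial error bound that depends only on the maximal dilatation, and Proposition~\ref{pr:lower} shows that a uniform bound cannot be better than polynomial. Theorem~\ref{th:infinite} gives uniform convergence for infinitely many components. Theorem~\ref{th:counter} shows that the iteration can fail for general countably connected domains.

In terms of Beltrami coefficients, the nonlinear iteration \eqref{eq:koebe} is exactly a product of real-linear projections. Products of this kind make the coefficient symmetric under many reflections, but they need not make it small. To exploit the symmetry, we average the gradient of the corresponding quasiconformal map over the generations of reflected disks. These averages form a martingale, so there is a generation at which the map is almost affine on most disks. An almost affine map with our symmetry has to be almost conformal, since reflection in a circle rotates line fields by a nonconstant angle. This proves the estimate for small dilatation, and the general case follows by interpolation.

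Several of these ideas have predecessors. The reflection of Beltrami coefficients is Sibner's technique \cite{Sib68}. Playing differentiability against invariance under a group is the mechanism of the rigidity theorems of Sullivan \cite{Sul81} and of Bonk, Kleiner and Merenkov \cite{BKM09}. Our maps are not invariant, and we need a quantitative statement. Affine approximation at most scales goes back to Dorronsoro \cite{Dor85}, see \cite{Azz13} for quasisymmetric maps. For the linear method of reflections in Stokes flow, a formulation by projections and the extension of a rate by interpolation with a crude uniform bound are used in \cite{Hoe21}.

\medskip

Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:reduction} we derive the symmetry of the iterates. Section~\ref{sec:small} proves the main estimate for small dilatation, and Section~\ref{sec:general} removes the smallness and proves the two convergence theorems. The two examples are constructed in Section~\ref{sec:examples}.

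\section{Setting and main results}\label{sec:main}

\subsection{Domains and schedules}

After a dilation we may assume that $\Ch\setminus\Omega$ lies in the closed unit disk, and we do so throughout. We call $\Omega$ a \emph{$K$-quasicircle domain} if it is the image of a circle domain under a $K$-quasiconformal homeomorphism of $\Ch$. In this case $I$ is at most countable. We assume that $I$ is not empty.

Fix a total order on $I$. A \emph{schedule} is a sequence of finite sets $I_1\subset I_2\subset\cdots$ with union $I$. The $s$-th \emph{cycle} of the iteration \eqref{eq:koebe} treats the indices in $I_s$ in increasing order. For finite $I$ we always take $I_s=I$, which is Koebe's original procedure. For $I=\N$, an example is the sequence $1;\,1,2;\,1,2,3;\ldots$ We write $F^{(m)}$ for the iterate at the end of the $m$-th cycle.

The letters $C$ and $c$ denote positive absolute constants unless stated otherwise. We write $|G|$ for the area of a set $G$, and $\B=B(0,2)$.

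\subsection{The iteration in terms of projections}

A \emph{Beltrami coefficient} is a measurable function $\mu$ with $\|\mu\|_\infty<1$. If $\mu$ has compact support, the \emph{principal solution} $w^\mu$ is the unique quasiconformal map with $\db w^\mu=\mu\,\partial w^\mu$ and $w^\mu(z)=z+O(1/z)$. We use the following standard facts, see \cite[Chapter~5]{AIM09}. With the Beurling transform $\mathcal S$,
\begin{equation}\label{eq:cauchy}
 w^\mu(z)=z+\frac1\pi\int_\C\frac{\db w^\mu(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
 \db w^\mu=(1-\mu\mathcal S)^{-1}\mu,\qquad \partial w^\mu=1+\mathcal S\db w^\mu .
\end{equation}
The value $w^{t\mu}(z)$ is holomorphic in $t$. If coefficients with a common compact support and a common bound $\kappa<1$ converge almost everywhere, their principal solutions converge uniformly.

A normalized conformal map of $\{|z|>r\}$ omits only points of $\overline{B(0,2r)}$. Together with the maximum principle, this gives
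\begin{equation}\label{eq:crude}
 \|w^\mu-\id\|_\infty\le 6\qquad\text{whenever $\mu$ vanishes outside $\B$.}
\end{equation}

Let $R_D(z)=z_D+r^2/(\bar z-\bar z_D)$ be the reflection in the boundary of a disk $D=B(z_D,r)$. If a map $w$ has coefficient $\mu$, then $\overline{w\circ R_D}$ has coefficient
\begin{equation}\label{eq:pullback}
 R_D^*\mu(z)=e^{4i\theta(z)}\,\overline{\mu(R_Dz)},\qquad \theta(z)=\arg(z-z_D).
\end{equation}
For compositions of reflections we set $(\gamma\circ\gamma')^*=(\gamma')^*\gamma^*$. These operations are real-linear, and $|\gamma^*\mu|=|\mu|\circ\gamma$.

Let $\Omega$ be a $K$-quasicircle domain. By Lemma~\ref{le:model} below, $\Omega=w^{\mu_0}(\Omega^*)$, where $\Omega^*$ is a circle domain with open disks $D_i\subset\B$, $i\in I$, and $\mu_0$ vanishes outside these disks. We write
\begin{equation}\label{eq:F}
 F=(w^{\mu_0})^{-1}\big|_\Omega ,
\end{equation}
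which is a normalized conformal map of $\Omega$ onto $\Omega^*$. With $R_i=R_{D_i}$, define the projections
\[
 P_i\mu=\begin{cases}R_i^*\mu&\text{in }D_i,\\ \mu&\text{outside }D_i.\end{cases}
\]
Lemma~\ref{le:step} shows that the iterates \eqref{eq:koebe} are given by
\begin{equation}\label{eq:linear}
 F_k=w^{\mu_k}\circ F,\qquad \mu_k=P_{i_k}\cdots P_{i_1}\mu_0 .
\end{equation}
In particular $\sup_\Omega|F_k-F|\le\|w^{\mu_k}-\id\|_\infty$.

\subsection{Main results for finitely connected domains}

\begin{thm}\label{th:finite}
There are absolute constants $C,\alpha>0$ with the following property. Let $\Omega$ be a finitely connected $K$-quasicircle domain, and let $F$ be its normalized conformal map onto a circle domain. Then, for every ordering of the components and all $m\ge1$,
\[
 \sup_{\Omega}|F^{(m)}-F|\le C\,m^{-\alpha/K^2}.
\]
\end{thm}

For a fixed domain, Gaier's geometric bound is eventually the better one. A bound depending only on $K$, however, cannot be geometric.

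\begin{prop}\label{pr:lower}
For every $K>1$ there is $c_K>0$ such that for each sufficiently large $m$, some doubly connected $K$-quasicircle domain satisfies $\sup_\Omega|F^{(m)}-F|\ge c_K/m$.
\end{prop}

\begin{rem}
Our value of $\alpha$ is very small, and we do not determine the optimal uniform exponent. By the two results above, it lies between $\alpha/K^2$ and $1$.
\end{rem}

\subsection{Main results for infinitely connected domains}

\begin{thm}\label{th:infinite}
Let $\Omega$ be a $K$-quasicircle domain of arbitrary connectivity. For every order on $I$ and every schedule, the iterates $F_k$ converge uniformly on $\Omega$ to a conformal map onto a circle domain. The limit is the map $F$ from \eqref{eq:F}, so it depends neither on the order nor on the schedule.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item The domain may have uncountably many point components, and its boundary may have positive area. Thus the theorem includes domains for which the normalized map onto a circle domain is not unique.
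\item Suppose that the $E_i$ are closed Jordan regions. By a theorem of Ntalampekos \cite{Nta25}, the hypothesis holds if every pair of them is mapped onto a pair of disks by a $K_0$-quasiconformal map of $\Ch$, and then $K$ depends only on $K_0$. This includes the uniformly relatively separated uniform quasidisks of Bonk \cite{Bon11}, but it also allows the relative distances to tend to zero.
\item The proof uses that all cycles follow the same order. We do not know whether the theorem holds for every sequence $(i_k)$ in which each index occurs infinitely often.
\end{enumerate}
\end{rem}

\begin{thm}\label{th:counter}
There is a domain $\Omega$ whose complement consists of countably many closed quasidisks and one point, and there is a schedule, with the following property. A subsequence of $(F_k)$ converges locally uniformly to a conformal map onto a domain that has a square as a complementary component.
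\end{thm}

This domain is conformally equivalent to a circle domain by \cite{HS93}, but the iteration does not converge to such a map.

\section{Reduction to symmetric Beltrami coefficients}\label{sec:reduction}

\subsection{Proof of the representation \eqref{eq:linear}}

We use the following observation twice. Let $k$ be a quasiconformal map that fixes $\infty$ and whose coefficient is invariant under $R_D^*$. Then $k\circ R_D\circ k^{-1}$ is an anticonformal involution of $\Ch$ with fixed point set $k(\partial D)$. It is therefore the reflection in a circle, and $k(D)$ is a disk.

The next lemma is Sibner's construction \cite{Sib68}.

\begin{lem}\label{le:model}
\begin{enumerate}[(i)]
\item Let $D_i'$ be the open disks of a circle domain containing $\infty$, and let $\sigma$ be a Beltrami coefficient on $S=\Ch\setminus\bigcup_iD_i'$. There is a quasiconformal map $k$ fixing $\infty$ that maps each $D_i'$ onto a disk and whose coefficient equals $\sigma$ on $S$ and has norm $\|\sigma\|_\infty$.
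\item If $\Omega$ is a $K$-quasicircle domain, then $\Omega=w^{\mu_0}(\Omega^*)$, where $\Omega^*$ is a circle domain with disks $D_i\subset\B$, the coefficient $\mu_0$ vanishes outside $\bigcup_iD_i$, and $\|\mu_0\|_\infty\le(K^2-1)/(K^2+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The images of $S$ under the group generated by the reflections overlap only in circles. Extend $\sigma$ invariantly to their union and by zero to the rest of $\Ch$. Then solve the Beltrami equation and apply the observation above.

(ii) Let $h$ be $K$-quasiconformal with $h(\Omega')=\Omega$ for a circle domain $\Omega'$. We may assume $h(\infty)=\infty$. Apply (i) to the restriction to $S$ of the coefficient of $h$. Then $\Omega^*=k(\Omega')$ is a circle domain, and $h\circ k^{-1}$ is $K^2$-quasiconformal with coefficient zero almost everywhere outside the disks $D_i=k(D_i')$. After composing $k$ with a similarity, $h\circ k^{-1}$ is a principal solution. Its inverse is a normalized conformal map on $\{|z|>1\}\subset\Omega$, so $D_i\subset\B$.
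\end{proof}

\begin{lem}\label{le:step}
The iterates \eqref{eq:koebe} satisfy \eqref{eq:linear}.
\end{lem}

\begin{proof}
Assume $F_{k-1}=w^\mu\circ F$, and let $i=i_k$. The component to be treated is $w^\mu(\overline{D_i})$. Since $P_i\mu=\mu$ outside $D_i$, the map $g=w^{P_i\mu}\circ(w^\mu)^{-1}$ is conformal and normalized outside this component. Since $P_i\mu$ is invariant under $R_i^*$, the set $w^{P_i\mu}(D_i)$ is a disk. Hence $g=g_k$.
\end{proof}

\subsection{The tree of reflected disks}

Let $(D_i)_{i\in J}$ be a family of disks in $\B$ with disjoint closures. A \emph{word} is a sequence $w=(j_1,\ldots,j_n)$ in $J$ whose consecutive letters are different. Its length is $|w|=n$. We set
\[
 \gamma_w=R_{j_1}\circ\cdots\circ R_{j_n},\qquad D_w=\gamma_w(\Ch\setminus\overline{D_{j_n}}),
\]
and $\gamma_\emptyset=\id$. Thus $D_{(w,l)}=\gamma_w(D_l)$.

We call $D_w$ a disk of \emph{generation} $n$. The disks of one generation are disjoint, and we denote their union by $U_n$. The disks $D_{(w,l)}$ are the \emph{children} of $D_w$, and they are contained in their \emph{parent} $D_w$. Distinct disks with the same parent are \emph{siblings}, and so are distinct disks of the first generation.

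For $D=D_{(w,i)}$ we have $R_D=\gamma_w\circ R_i\circ\gamma_w^{-1}$. Consequently the children of $D$ are of two kinds:
\begin{itemize}
\item the images $R_D(D_{(w,l)})=D_{(w,i,l)}$ of the siblings of $D$;
\item if $w\ne\emptyset$, the image under $R_D$ of the exterior of the parent $D_w$. We call this child \emph{returning}.
\end{itemize}
Moreover, $R_D$ maps the descendants of generation $j$ of a sibling $B$ onto the descendants of generation $j+1$ of $R_D(B)$.

A pair $(\nu,\nu')$ of Beltrami coefficients vanishing outside $\B$ is called \emph{symmetric up to generation $m$} if, for all siblings $D,B$ of generation at most $m$,
\begin{equation}\label{eq:sym}
 R_D^*\nu=\nu\ \text{ a.e. in }B\qquad\text{or}\qquad R_D^*\nu=\nu'\ \text{ a.e. in }B.
\end{equation}
The alternative may depend on $D$ and $B$. The main estimate of the paper is the following.

\begin{prop}\label{pr:main}
There are absolute constants $C,\alpha>0$ such that the following holds. Let $J$ be finite, and let $(\nu,\nu')$ be symmetric up to generation $m$ with $\|\nu\|_\infty,\|\nu'\|_\infty\le\kappa<1$. Then, with $Z=\{x\notin U_m:\nu(x)\ne0\}$,
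\[
 \|w^\nu-\id\|_\infty\le C\Big(\frac1m+|Z|\Big)^{\alpha(1-\kappa)}.
\]
\end{prop}

\subsection{Symmetry of the iterates}

We index the steps by \emph{times} $\tau=(s,i)\in\N\times I$, ordered lexicographically. The time $(s,i)$ is \emph{active} if $i\in I_s$, and then $P_i$ is applied at that time. Let $\mu_\tau$ be the coefficient obtained from $\mu_0$ by the finitely many steps at active times $\le\tau$. Every $\mu_\tau$ vanishes outside $\bigcup_{i\in I}D_i$ and satisfies $\|\mu_\tau\|_\infty\le\|\mu_0\|_\infty$. We write $\tau-1=(s-1,i)$.

\begin{lem}\label{le:sym}
Let $\tau=(s,i_0)$ with $s\ge m+2$, and let $J\subset I_{s-m}$. With respect to the family $(D_i)_{i\in J}$, the pair $(\mu_\tau,\mu_{\tau-1})$ is symmetric up to generation $m$. Up to a null set, $\{x\notin U_m:\mu_\tau(x)\ne0\}$ is contained in
\[
 Z_{m,J}=\bigcup\big\{\gamma_w(D_l):\ w\text{ a word in }J,\ 0\le|w|<m,\ l\in I\setminus J\big\}.
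\]
\end{lem}

\begin{proof}
For a time $\sigma$ and $l\in J$, let $\sigma[l]$ be the largest time $\le\sigma$ with second entry $l$. Then $\sigma-1<\sigma[l]\le\sigma$ and $(\sigma-1)[l]=\sigma[l]-1$. Only the steps with index $l$ change the coefficient in $D_l$, so
\begin{equation}\label{eq:content}
 \mu_\sigma=\mu_{\sigma[l]}\quad\text{in }D_l .
\end{equation}
If $\sigma[l]$ is active, then $\mu_{\sigma[l]}$ is invariant under $R_l^*$. By \eqref{eq:content} we then get $R_l^*\mu_\sigma=\mu_{\sigma[l]}$ outside $D_l$.

For $w=(j_1,\ldots,j_n)$ put $\sigma[w]=\sigma[j_1]\cdots[j_n]$. Since $D_{j_n}$ lies outside $D_{j_{n-1}}$, induction on $n$ gives
\begin{equation}\label{eq:history}
 \gamma_w^*\mu_\sigma=\mu_{\sigma[w]}\quad\text{outside }D_{j_n},
\end{equation}
provided that the times $\sigma[j_1],\ldots,\sigma[w]$ are active. Each letter goes back by at most one cycle. So \eqref{eq:history} applies to $\sigma=\tau$ when $n\le m$, and to $\sigma=\tau-1$ when $n\le m-1$.

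Let $D=D_{(w,i)}$ and $B=D_{(w,l)}$ be siblings with $|w|<m$, and put $\sigma=\tau[w]$. Since $R_D\circ\gamma_w=\gamma_{(w,i)}$, equations \eqref{eq:content} and \eqref{eq:history} show that in $D_l=\gamma_w^{-1}(B)$
\[
 \gamma_w^*(R_D^*\mu_\tau)=\mu_{\sigma[i][l]},\qquad
 \gamma_w^*\mu_\tau=\mu_{\sigma[l]},\qquad
 \gamma_w^*\mu_{\tau-1}=\mu_{\sigma[l]-1}.
\]
From $\sigma-1<\sigma[i]\le\sigma$ we get $\sigma[i][l]\in\{\sigma[l]-1,\sigma[l]\}$. This proves \eqref{eq:sym}.

Finally, let $x\notin U_m$, and let $w$ be the longest word in $J$ with $x\in D_w$, or $w=\emptyset$ if there is none. Then $|w|<m$, and $y=\gamma_w^{-1}(x)$ lies in none of the disks $D_l$, $l\in J$. For almost every such $x$, \eqref{eq:history} gives $|\mu_\tau(x)|=|\mu_{\tau[w]}(y)|$. This vanishes unless $y\in D_l$ for some $l\in I\setminus J$.
\end{proof}

\section{Proof of Proposition \ref{pr:main} for small dilatation}\label{sec:small}

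In this section the finite family $(D_i)_{i\in J}$ is fixed. Unless another set is indicated, $\|\cdot\|_p$ is the norm of $L^p(\B)$. We prove the following statement.

\begin{prop}\label{pr:small}
There are absolute constants $\kappa_0\in(0,1/4]$ and $C,\alpha_0>0$ such that, in the situation of Proposition~\ref{pr:main} with $\kappa\le\kappa_0$,
\[
 \|w^\nu-\id\|_{L^\infty(\C)}\le C\Big(\frac1m+|Z|\Big)^{\alpha_0}.
\]
\end{prop}

\subsection{The sizes of the reflected disks}

For $x\in U_n$, let $D^n(x)$ be the disk of generation $n$ that contains $x$, and let $r_n(x)$ be its radius. Outside $U_n$ we put $r_n=0$, and quotients $r_k/r_n$ are set to zero there.

The \emph{age} of a disk is defined recursively. A returning child is one unit older than its parent. All other disks, including those of the first generation, have age zero. A large age occurs in the cusp between two almost tangent disks.

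\begin{lem}\label{le:geometry}
For all integers $n,L\ge1$ and all $A\ge1$:
\begin{enumerate}[(i)]
\item $r_n\le2/n$.
\item If a disk of radius $r$ and age $k$ has a parent, the parent has radius at least $(1+\frac1{k+2})r$.
\item The disks of generation $n$ and age at least $A$ have total area at most $C/A$.
\item $\|r_{n+L}/r_n\|_1\le CL^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ have radius $r$. A sibling of $D$ lies in a half-plane disjoint from $D$, and $R_D$ maps this half-plane onto a disk of radius at most $r/2$. Hence the children that are not returning have radius at most $r/2$.

For the returning child, normalize $D=B(0,1)$ and let the parent be $B(d,\rho)$ with $0\le d\le\rho-1$. The child has the diameter $\big(-\frac1{\rho-d},\frac1{\rho+d}\big)$. Its curvature is therefore $\rho-d^2/\rho\ge2-1/\rho$.

Now follow a chain of disks, each a child of the previous one, with curvatures $a_1,a_2,\ldots$ Put $a_0=0$ and $d_n=a_n-a_{n-1}$. The two estimates above show that $d_n$ is nondecreasing, and that $a_n\le2d_n$ whenever the $n$-th disk has age zero. In particular $a_n\ge na_1\ge n/2$, which is (i).

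If the $n$-th disk has age $k$, then the $(n-k)$-th has age zero. Therefore
\begin{equation}\label{eq:curv}
 \Big(1+\frac k2\Big)a_{n-k}\le a_n\le2d_{n-k}+kd_n\le(k+2)d_n .
\end{equation}
The upper bound gives $a_{n-1}\le\frac{k+1}{k+2}a_n$, and (ii) follows.

A disk of age zero has at most one descendant of age $k$ in the $k$-th generation below it. By the lower bound in \eqref{eq:curv}, the disks of generation $n$ and age $k$ thus have total area at most $4|\B|/(k+2)^2$. Summing over $k\ge A$ gives (iii).

Finally, $a_{n+L}\ge a_n+Ld_n\ge La_n/(k+2)$. Hence $r_{n+L}/r_n\le\min\{1,(k+2)/L\}$ on disks of age $k$, and (iv) follows from (iii) with $A=L^{1/2}$.
\end{proof}

\subsection{Affine approximation}

Let $u=w^\mu$, where $\mu$ vanishes outside $\B$. For a disk $B=B(z_B,r)$ we define
\[
 p_u(B)=\fint_B\partial u,\qquad q_u(B)=\fint_B\db u,\qquad
 A_{u,B}(z)=\fint_Bu+p_u(B)(z-z_B)+q_u(B)\overline{(z-z_B)} .
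\]
The Beltrami coefficient of this affine map and the relative error of the approximation are
\[
 b_u(B)=\frac{q_u(B)}{p_u(B)},\qquad
 \beta_u(B)=\frac1{r|p_u(B)|}\Big(\fint_B|u-A_{u,B}|^2\Big)^{1/2}.
\]

\begin{lem}\label{le:qc}
There is an absolute constant $\kappa_0\in(0,1/4]$ such that for $\|\mu\|_\infty\le\kappa_0$:
\begin{enumerate}[(i)]
\item $\|\nabla u\|_4\le C$, and $|G|^2\le C|u(G)|$ for all measurable $G\subset\B$.
\item For every disk $B$ we have $p_u(B)\ne0$ and $\fint_B|\nabla u|^2\le C|p_u(B)|^2$. In particular, $|b_u(B)|+\beta_u(B)\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\kappa_0\|\mathcal S\|_{L^4\to L^4}\le1/2$, the first bound follows from \eqref{eq:cauchy}. The inverse $u^{-1}$ is a principal solution whose coefficient is bounded by $\kappa_0$ and vanishes outside $B(0,4)\supset u(\B)$. Its Jacobian is therefore bounded in $L^2(B(0,4))$, and the Cauchy--Schwarz inequality gives $|G|\le C|u(G)|^{1/2}$.

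(ii) The assertion is invariant under composition with similarities on either side. We may thus take $B=B(0,1)$ and replace $u$ by a map $v$ that fixes $0$, $1$ and $\infty$. Such maps form a compact family, and they tend to the identity uniformly on $\overline B$ as $\kappa_0\to0$. For small $\kappa_0$ we obtain
\[
 \Big|\fint_B\partial v\Big|=\Big|\frac1{2\pi}\int_0^{2\pi}v(e^{it})e^{-it}\,dt\Big|\ge\frac12,
 \qquad \int_B|\nabla v|^2\le C|v(B)|\le C .
\]
The bound on $\beta_u(B)$ follows from the Poincar\'e inequality.
\end{proof}

From now on $\kappa_0$ is fixed and $\|\mu\|_\infty\le\kappa_0$. For $h\in L^1(\B)$, set
\[
 \E_jh(x)=\fint_{D^j(x)}h\quad\text{for }x\in U_j,\qquad \E_jh(x)=h(x)\quad\text{for }x\notin U_j .
\]
These are the conditional expectations with respect to an increasing sequence of $\sigma$-algebras. Put
\[
 p_j^u=\E_j\partial u,\qquad q_j^u=\E_j\db u,\qquad b_j^u=q_j^u/p_j^u .
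\]
Then $b_j^u(x)=b_u(D^j(x))$ in $U_j$, and $b_j^u=\mu$ almost everywhere outside $U_j$. Likewise, let $\beta_j^u(x)=\beta_u(D^j(x))$ in $U_j$ and $\beta_j^u=0$ elsewhere.

\begin{lem}\label{le:martingale}
For $j,L\ge1$ and $k=j+L$,
\begin{align}
 \|b_k^u-b_j^u\|_2&\le C\|\E_k\nabla u-\E_j\nabla u\|_2^{1/2},\label{eq:b}\\
 \|\beta_j^u\|_2&\le C\big(\|\E_k\nabla u-\E_j\nabla u\|_2+L^{-1/8}\big)^{1/2}.\label{eq:beta}
\end{align}
\end{lem}

\begin{proof}
We drop the superscript $u$. Let $G=\{x\in\B:|p_j(x)|\le t\}$. This set is the union of some disks of generation $j$ and a subset of $\B\setminus U_j$. By Lemma~\ref{le:qc},
\[
 |G|^2\le C|u(G)|\le C\int_G|p_j|^2\le Ct^2|G| ,
\]
so $|G|\le Ct^2$. For every function $X\ge0$ it follows that
\begin{equation}\label{eq:divide}
 \big\|\min\{1,X/|p_j|\}\big\|_2\le\inf_{t>0}\big(t^{-1}\|X\|_2+Ct\big)\le C\|X\|_2^{1/2}.
\end{equation}
The functions $b_j$ and $b_k$ are bounded, and
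\[
 b_j-b_k=\frac{q_j-q_k+b_k(p_k-p_j)}{p_j}.
\]
So \eqref{eq:divide} implies \eqref{eq:b}.

Next let $B$ be a disk of generation $j$ and radius $r$, and let $v=u-A_{u,B}$. Then $v$ has mean zero in $B$, and $\nabla v=\nabla u-\E_j\nabla u$ there. By Bogovski\u\i's theorem \cite[Section~III.3]{Gal11}, there is a vector field $\Phi\in H^1_0(B)$ with
\[
 \operatorname{div}\Phi=\bar v,\qquad r^{-1}\|\Phi\|_{L^2(B)}+\|\nabla\Phi\|_{L^2(B)}\le C\|v\|_{L^2(B)} .
\]
Since $\E_k$ is symmetric on $L^2(B)$,
\[
 \|v\|_{L^2(B)}^2=-\int_B(\E_k\nabla u-\E_j\nabla u)\cdot\Phi-\int_B\nabla u\cdot(\Phi-\E_k\Phi).
\]
The difference $\Phi-\E_k\Phi$ vanishes outside $U_k$. Applying the Poincar\'e inequality on each disk of generation $k$, we get
\[
 r^{-1}\|v\|_{L^2(B)}\le C\|\E_k\nabla u-\E_j\nabla u\|_{L^2(B)}+C\|(r_k/r_j)\nabla u\|_{L^2(B)} .
\]
The left-hand side equals $\|p_j\beta_j\|_{L^2(B)}$. We square and sum over $B$. Since $r_k/r_j\le1$, Lemmas~\ref{le:geometry}(iv) and \ref{le:qc}(i) give
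\[
 \|(r_k/r_j)\nabla u\|_2\le\|r_k/r_j\|_4\|\nabla u\|_4\le CL^{-1/8}.
\]
As $\beta_j$ is bounded, \eqref{eq:beta} follows from \eqref{eq:divide} with $X=|p_j|\beta_j$.
\end{proof}

The following lemma transfers a pointwise symmetry of Beltrami coefficients to the affine approximations.

\begin{lem}\label{le:compare}
Let $f=w^\nu$ and $u=w^\mu$, where $\nu$ and $\mu$ vanish outside $\B$ and are bounded by $\kappa_0$. Let $D=B(z_D,r)$, and let $B$ be a disk disjoint from $D$ in which $R_D^*\nu=\mu$ almost everywhere. Let $r^*$ be the radius of $B^*=R_D(B)$. If $z\in B$ and $|z-z_D|<2r$, then
\[
 \big|e^{4i\theta(z)}\,\overline{b_f(B^*)}-b_u(B)\big|\le C\Big(\beta_f(B^*)+\beta_u(B)+\frac{r^*}r\Big),
\]
with $\theta$ as in \eqref{eq:pullback}.
\end{lem}

\begin{proof}
The left-hand side is bounded, so we may assume $\varepsilon=r^*/r\le1/100$. The disk $B^*$ contains $R_Dz$, whose distance from $z_D$ exceeds $r/2$. Hence $R_D\colon B\to B^*$ is bi-Lipschitz with an absolute constant. Moreover, the function $\rho(\zeta)=\partial\overline{R_D}(\zeta)=-r^2/(\zeta-z_D)^2$ satisfies
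\[
 \rho=\rho(z)+O(\varepsilon)\ \text{ in }B,\qquad \tfrac14\le|\rho(z)|\le1,\qquad \overline{\rho(z)}/\rho(z)=e^{4i\theta(z)} .
\]

Let $v=\overline{f\circ R_D}$, $V=\overline{A_{f,B^*}\circ R_D}$ and $A=A_{u,B}$. Write $p^*=p_f(B^*)$, $q^*=q_f(B^*)$ and $p=p_u(B)$. The maps $v$ and $u$ have the same Beltrami coefficient in $B$, which means that $dv\wedge du=0$ there. Consequently
\[
 dV\wedge dA=d(V-v)\wedge dA+dv\wedge d(A-u)\qquad\text{in }B .
\]
Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\int\chi\ge|B|/4$ and $|\nabla\chi|\le C/r^*$. Integration by parts and Lemma~\ref{le:qc}(ii) yield
\begin{align*}
 \Big|\int\chi\,dV\wedge dA\Big|
 &\le\frac C{r^*}\Big(\|V-v\|_{L^2(B)}\|\nabla A\|_{L^2(B)}+\|A-u\|_{L^2(B)}\|\nabla v\|_{L^2(B)}\Big)\\
 &\le C|B|\,|p^*|\,|p|\,\big(\beta_f(B^*)+\beta_u(B)\big).
\end{align*}
On the other hand, $\partial V=\overline{p^*}\rho$ and $\db V=\overline{q^*}\bar\rho$, so that
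\[
 dV\wedge dA=\overline{p^*}\,p\,\rho(z)\Big(b_u(B)-e^{4i\theta(z)}\overline{b_f(B^*)}+O(\varepsilon)\Big)\,d\zeta\wedge d\bar\zeta .
\]
Comparing the last two displays proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr:small}}

\begin{proof}[Proof of Proposition \ref{pr:small}]
Let $f=w^\nu$, $g=w^{\nu'}$ and
\[
 \delta=m^{-1/32}+|Z|^{1/2}.
\]
By \eqref{eq:crude}, we may assume that $m$ exceeds a large absolute constant and that $\delta\le1$.

\medskip
\emph{Step 1: Choice of a generation.}
Let $L=\lfloor m^{1/2}\rfloor$. The interval $[m/2,m]$ contains at least $cm/L$ non-overlapping intervals of length $2L+2$ with integer endpoints. Martingale increments over these intervals are orthogonal, and $\|\nabla f\|_2+\|\nabla g\|_2\le C$. Hence there is an integer $n$ with $m/2\le n-1$ and $n+2L+1\le m$ such that
\[
 \|\E_{n+2L+1}\nabla u-\E_{n-1}\nabla u\|_2\le C(L/m)^{1/2}\le Cm^{-1/4}\qquad\text{for }u\in\{f,g\}.
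\]
By orthogonality, the same bound holds for the increment between any two generations in $[n-1,n+2L+1]$.

Put $j=n+L$. We collect all error terms in the function
\[
 e=\sum_{u\in\{f,g\}}\big(|b_j^u-b_{n-1}^u|+\beta_j^u\big)+|b_{j+1}^f-b_n^f|+\beta_{j+1}^f+\frac{r_{j+1}}{r_n}+\1_Z ,
\]
extended by zero outside $\B$. Lemmas~\ref{le:martingale} and \ref{le:geometry}(iv) give
\begin{equation}\label{eq:e}
 \|e\|_2\le C\delta .
\end{equation}

\medskip
\emph{Step 2: A pointwise inequality near a disk of generation $n$.}
Let $D=B(z_D,r)$ be a disk of generation $n$ with parent $D^+$. Write $R=R_D$ and
\[
 b=b_f(D),\qquad \Lambda=\{0,\ b_f(D^+),\ b_g(D^+)\}.
\]
We claim that for almost every $z\in D^+\setminus\overline D$ with $|z-z_D|<2r$,
\begin{equation}\label{eq:claim}
 \min_{\lambda\in\Lambda}\big|e^{4i\theta(z)}\bar b-\lambda\big|\le C\big(e(z)+e(Rz)\big).
\end{equation}
Note that $b_n^f(Rz)=b$, $r_n(Rz)=r$ and $b_{n-1}^u(z)=b_u(D^+)$.

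Suppose first that $z\in U_j$. Then $B=D^j(z)$ lies in a sibling of $D$, and $R(B)=D^{j+1}(Rz)$. By \eqref{eq:sym}, $R^*\nu$ coincides in $B$ with the coefficient of one of the maps $u\in\{f,g\}$. Lemma~\ref{le:compare} gives
\[
 \big|e^{4i\theta(z)}\overline{b_{j+1}^f(Rz)}-b_j^u(z)\big|
 \le C\Big(\beta_{j+1}^f(Rz)+\beta_j^u(z)+\frac{r_{j+1}(Rz)}{r_n(Rz)}\Big).
\]
Replacing $b_{j+1}^f(Rz)$ by $b$ and $b_j^u(z)$ by $b_u(D^+)$ costs at most $e(Rz)+e(z)$. This proves \eqref{eq:claim} in this case.

Suppose now that $z\notin U_j$. Since $z\in D^+$, the point $Rz$ is not in the returning child of $D$. It follows that $Rz\notin U_{j+1}$, and hence $Rz\notin U_m$. Thus $|b_{j+1}^f(Rz)|=|\nu(Rz)|\le\1_Z(Rz)$, which implies $|b|\le e(Rz)$. So \eqref{eq:claim} holds with $\lambda=0$.

\medskip
\emph{Step 3: The averaged coefficient is small.}
Let $A\ge1$ and $\eta=1/(A+2)$, and assume that $D$ has age less than $A$. By Lemma~\ref{le:geometry}(ii), the radius of $D^+$ is at least $(1+\eta)r$. Let $N$ be the disk of radius $\eta r/2$ that touches $D$ from outside, in the direction from $z_D$ to the centre of $D^+$. If the two centres coincide, take any direction. Then
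\[
 N\subset D^+\cap\{r<|z-z_D|<(1+\eta)r\},
\]
and $\theta$ varies over an interval of length less than $\pi/2$ on $N$.

Assume $b\neq0$. For fixed $\lambda$ and $t>0$, the angles in this interval with $|e^{4i\theta}\bar b-\lambda|<t|b|$ form a set of length at most $Ct$. The corresponding points of $N$ have area at most $Ct\eta r^2$. For $t=c\eta$ with $c$ small, the three values $\lambda\in\Lambda$ therefore account for at most half of $N$. On the rest of $N$, the left-hand side of \eqref{eq:claim} is at least $c\eta|b|$.

The Jacobian of $R$ is comparable to one on $N$. Averaging \eqref{eq:claim} over $N$, we obtain
\[
 \eta|b|\le C\fint_N(e+e\circ R)\le C\eta^{-2}\fint_{B(z_D,2r)}e\le C\eta^{-2}\inf_DMe ,
\]
where $M$ is the Hardy--Littlewood maximal operator. The resulting bound is trivial if $b=0$.

We have shown that $|b_n^f|\le CA^3Me$ on the disks of generation $n$ and age less than $A$. The other disks of this generation have total area at most $C/A$ by Lemma~\ref{le:geometry}(iii), and $b_n^f$ is bounded on them. Outside $U_n$ we have $|b_n^f|=|\nu|\le\1_Z$. By \eqref{eq:e} and the boundedness of $M$ on $L^2$,
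\[
 \|b_n^f\|_2\le C\big(A^3\delta+A^{-1/2}+\delta\big).
\]
The choice $A=\delta^{-2/7}$ gives $\|b_n^f\|_2\le C\delta^{1/7}$. Since $b_n^f$ is bounded and $\|p_n^f\|_4\le C$,
\begin{equation}\label{eq:q}
 \|q_n^f\|_3\le\|b_n^f\|_{12}\|p_n^f\|_4\le C\|b_n^f\|_2^{1/6}\le C\delta^{1/42}.
\end{equation}

\medskip
\emph{Step 4: Conclusion.}
Fix $z\in\C$ and let $k_z(\zeta)=1/(\pi(z-\zeta))$. By \eqref{eq:cauchy} and the symmetry of $\E_n$,
\[
 f(z)-z=\int_\B q_n^f\,k_z+\int_\B\db f\,(k_z-\E_nk_z).
\]
Since $\|k_z\|_{3/2}\le C$, the first term is at most $C\delta^{1/42}$ by \eqref{eq:q}.

All disks of generation $n$ have radius at most $\varrho=2/n$. Those that meet $B(z,4\varrho)$ lie in $B(z,6\varrho)$, where the $L^{4/3}$ norm of $k_z$ is $C\varrho^{1/2}$. On the other disks, $|k_z-\E_nk_z|\le C\varrho|z-\zeta|^{-2}$. Hence $\|k_z-\E_nk_z\|_{4/3}\le C\varrho^{1/2}$. Since $\|\db f\|_4\le C$, the second term is at most $Cm^{-1/2}$.

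Altogether $|f(z)-z|\le C\delta^{1/42}$, which proves the proposition with $\alpha_0=1/1344$.
\end{proof}

\section{Proof of Theorems \ref{th:finite} and \ref{th:infinite}}\label{sec:general}

We first remove the smallness assumption. The point is that \eqref{eq:sym} is preserved under multiplication by real numbers, while the principal solution depends holomorphically on the factor.

\begin{proof}[Proof of Proposition \ref{pr:main}]
Put $\varepsilon=1/m+|Z|$. By \eqref{eq:crude} and Proposition~\ref{pr:small}, we may assume $\varepsilon\le1$ and $\kappa>\kappa_0$. For fixed $z$, the function
\[
 H(t)=w^{t\nu/\kappa}(z)-z
\]
is holomorphic in the unit disk, and $|H|\le6$ by \eqref{eq:crude}. For real $t$, the pair $(t\nu/\kappa,t\nu'/\kappa)$ is symmetric up to generation $m$, and its exceptional set is contained in $Z$. Proposition~\ref{pr:small} thus gives $|H|\le C\varepsilon^{\alpha_0}$ on $[-\kappa_0,\kappa_0]$.

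Let $\omega$ be the harmonic measure of this segment in the unit disk slit along it. Then $\omega\ge c$ for $|t|\le1/2$. By the maximum principle, $\omega(t)\ge c\log(1/|t|)$ for $1/2\le|t|<1$. In both cases $\omega(\kappa)\ge c(1-\kappa)$. The two-constants theorem yields
\[
 |w^\nu(z)-z|=|H(\kappa)|\le6^{1-\omega(\kappa)}(C\varepsilon^{\alpha_0})^{\omega(\kappa)}\le C\varepsilon^{c\alpha_0(1-\kappa)} .\qedhere
\]
\end{proof}

In both theorems we may take $\kappa=(K^2-1)/(K^2+1)$ by Lemma~\ref{le:model}. Then $1-\kappa\ge K^{-2}$.

\begin{proof}[Proof of Theorem \ref{th:finite}]
By Koebe's uniqueness theorem, $F$ is the map \eqref{eq:F}. For $m\le2$ the assertion follows from \eqref{eq:linear} and \eqref{eq:crude}. Let $m\ge3$, and let $\tau=(m,\max I)$ be the end of the $m$-th cycle. Lemma~\ref{le:sym} with $J=I$ shows that $(\mu_\tau,\mu_{\tau-1})$ is symmetric up to generation $m-2$, with an exceptional set of area zero. By \eqref{eq:linear} and Proposition~\ref{pr:main},
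\[
 \sup_\Omega|F^{(m)}-F|\le\|w^{\mu_\tau}-\id\|_\infty\le C(m-2)^{-\alpha/K^2}\le Cm^{-\alpha/K^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Fix $m\ge2$, and consider the tree of the whole family $(D_i)_{i\in I}$. The areas of its disks of generation at most $m$ have a sum of at most $m|\B|$. The set $Z_{m,J}$ is a union of such disks, each labelled by a word with a letter outside $J$. Hence there is a finite set $J\subset I$ with $|Z_{m,J}|\le1/m$.

For all sufficiently large $s$ we have $J\subset I_{s-m}$. Lemma~\ref{le:sym} and Proposition~\ref{pr:main} then apply at every time of the $s$-th cycle. Together with \eqref{eq:linear}, they give
\[
 \limsup_{k\to\infty}\ \sup_\Omega|F_k-F|\le C(2/m)^{\alpha/K^2}.
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{pr:lower} and Theorem \ref{th:counter}}\label{sec:examples}

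\begin{proof}[Proof of Proposition \ref{pr:lower}]
Let $0<\kappa\le(K-1)/(K+1)$ be small. We first apply the projections for the tangent disks $D_1=B(-1,1)$ and $D_2=B(1,1)$, in the order $1,2$. Let $\mu_0$ be supported in $D_2$, and put $\mu=(P_2P_1)^m\mu_0$.

The reflection $R_1$ maps $B(\rho,\rho)$ onto $B(-\rho',\rho')$ with $1/\rho'=1/\rho+2$, and $R_2$ acts symmetrically. Hence $\mu$ is supported in
\[
 B_1=B(-\rho_1,\rho_1)\quad\text{and}\quad B_2=B(\rho_2,\rho_2),\qquad \rho_1=\frac1{4m-1},\quad\rho_2=\frac1{4m+1}.
\]
In $B_1$, the coefficient $\mu$ is the pull-back of $\mu_0$ by a composition of reflections that maps $B_1$ onto $D_2$. We can therefore choose $\mu_0$, with $|\mu_0|=\kappa$ in $D_2$, such that $\mu=i\kappa$ in $B_1$. In $B_2$ we have $\mu=R_2^*\mu$ and $\arg(z-1)=\pi+O(1/m)$. So \eqref{eq:pullback} gives $\mu=-i\kappa(1+O(1/m))$ in $B_2$.

The Cauchy transform of $\1_{B(a,\rho)}$ equals $\rho^2/(z-a)$ for $|z-a|\ge\rho$. By \eqref{eq:cauchy}, the function $\db w^\mu-\mu$ is supported in $B_1\cup B_2$, and its $L^4$ norm is at most $C\kappa^2\rho_1^{1/2}$. It follows that
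\[
 w^\mu(0)=i\kappa(\rho_1+\rho_2)+O(\kappa m^{-2})+O(\kappa^2m^{-1}).
\]
For $\kappa$ small and $m$ large, this gives $|w^\mu(0)|\ge\kappa/(4m)$.

Now keep $m$ and $\mu_0$ fixed, and move $D_1$ to the left by a small distance. As this distance tends to zero, the new coefficient $(P_2P_1)^m\mu_0$ converges to $\mu$ almost everywhere. So for a small positive distance, its principal solution still moves the point $0\in\partial D_2$ by at least $\kappa/(5m)$.

Let $\Omega^*$ be the exterior of the two disks, which are now separated, and let $\Omega=w^{\mu_0}(\Omega^*)$. This is a $K$-quasicircle domain, and $\sup_\Omega|F^{(m)}-F|\ge\kappa/(5m)$ by \eqref{eq:linear}. A dilation by $1/5$ moves its complement into the unit disk.
\end{proof}

For Theorem~\ref{th:counter} we surround a square by layers of disks and use these disks to collapse the square to a point. The iteration then restores the square, one layer at a time.

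\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $Q=[-\frac18,\frac18]^2$ and $G_l=(1+1/l)Q$, and let $A_l$ be the open ring between $\partial G_{l+1}$ and $\partial G_l$.

\medskip
\emph{Step 1: Construction of the domain.}
We construct finite families $\mathcal D_l$ of disks with disjoint closures in $A_l$, and principal solutions $\Psi_l$, starting with $\Psi_0=\id$. The coefficient of $\Psi_l$ will be that of $\Psi_{l-1}$ plus a coefficient supported in the disks of $\mathcal D_l$, and we require
\begin{equation}\label{eq:layers}
 |\Psi_l-\Psi_{l-1}|\le\varepsilon_l\ \text{ outside }G_l,\qquad \diam\Psi_l(G_{l+1})\le2^{-l}.
\end{equation}
Here $\varepsilon_l\in(0,2^{-l}]$ may be prescribed in dependence on the earlier steps.

Given $\Psi_{l-1}$, choose a quasiconformal map $\psi$ that is the identity outside $G_l$ and a homothety $z\mapsto tz$ on $G_{l+1}$. Take $t>0$ so small that $\diam\Psi_{l-1}(tG_{l+1})<2^{-l}$. The map $\Psi_{l-1}\circ\psi$ is a principal solution. Since $\Psi_{l-1}$ is conformal in the interior of $G_l$, the coefficient of $\Psi_{l-1}\circ\psi$ is that of $\Psi_{l-1}$ plus a coefficient $\sigma$ supported in $A_l$.

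Define $\Psi_l$ by replacing $\sigma$ with its restriction to the disks of $\mathcal D_l$. By Vitali's covering theorem, these disks can cover $A_l$ up to an arbitrarily small area. Then $\Psi_l$ is uniformly as close to $\Psi_{l-1}\circ\psi$ as we wish, and \eqref{eq:layers} holds.

For $l\ge2$, \eqref{eq:layers} also gives $|\Psi_l-\Psi_{l-1}|\le\varepsilon_l+2^{1-l}$ in $G_l$. Hence $\Psi_l$ converges uniformly to a continuous surjection $\Psi$ of $\Ch$, and $\Psi(Q)$ is a single point $x_0$.

For $k>l$, the maps $\Psi_k\circ\Psi_l^{-1}$ are conformal and normalized outside $\Psi_l(G_{l+1})$, and they omit the values $\Psi_k(0)\to x_0$ there. By Hurwitz's theorem, their limit $\chi_l=\Psi\circ\Psi_l^{-1}$ is conformal outside $\Psi_l(G_{l+1})$ and omits $x_0$. Thus $\Psi$ is a locally quasiconformal homeomorphism of $\Ch\setminus Q$ onto $\Ch\setminus\{x_0\}$.

Let $\Omega^*$ be the complement of $Q$ and of all the closed disks. Then $\Psi$ is a normalized conformal map of $\Omega^*$ onto a domain $\Omega$. The complementary components of $\Omega$ are $\{x_0\}$ and the quasidisks $\Psi(\overline D)$, $D\in\bigcup_l\mathcal D_l$. They lie in the closed unit disk because $G_1\subset B(0,1/2)$.

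\medskip
\emph{Step 2: The circle maps of the first $l$ layers.}
Let $\Omega_l^*$ be the complement of the closed disks of the first $l$ layers. Let $\Omega_l$ be the complement of their images under $\Psi$, and let $\Phi_l$ be the normalized conformal map of $\Omega_l$ onto a circle domain. We show that $\Phi_l\to\Psi^{-1}$ locally uniformly in $\Omega$ if the $\varepsilon_l$ decrease fast enough.

After the $l$-th step of the construction, fix a smooth function $\xi_l$ that vanishes near $\Psi_l(G_{l+1})$. We require that $\xi_l=1$ outside $\Psi_l(G_l)$ and on the sets $\Psi_l(\overline D)$, $D\in\mathcal D_l$. Outside $\Psi_l(G_{l+1})$ we have $|\chi_l-\id|\le\sum_{k>l}\varepsilon_k$. If the later $\varepsilon_k$ are small enough, Cauchy's estimates show that
\[
 H_l=\id+\xi_l(\chi_l-\id)
\]
is a $(1+1/l)$-quasiconformal homeomorphism. Each $\varepsilon_k$ is subject to only finitely many conditions of this kind.

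The map $h_l=H_l\circ\Psi_l$ is a principal solution that agrees with $\Psi$ outside $G_l$ and on the closed disks of the first $l$ layers. Hence $h_l(\Omega_l^*)=\Omega_l$, and the dilatation of $h_l$ in $\Omega_l^*$ is at most $1+1/l$.

Apply Lemma~\ref{le:model}(i) to the coefficient of $h_l$ in $\Omega_l^*$. We obtain a $(1+1/l)$-quasiconformal principal solution $k_l$, with coefficient supported in $G_1$, such that $k_l\circ h_l^{-1}$ maps $\Omega_l$ conformally onto a circle domain. By uniqueness, $\Phi_l=k_l\circ h_l^{-1}$. Thus $\Phi_l=k_l\circ\Psi^{-1}$ on $\Psi(\Omega^*\setminus G_l)$. Since $k_l\to\id$ uniformly, the claim follows.

\medskip
\emph{Step 3: The schedule.}
Number the components layer by layer. We choose integers $0=s_0<s_1<\cdots$ and let $I_s$ consist of the first $l$ layers for $s_{l-1}<s\le s_l$.

The iterate $F^{(s_{l-1})}$ involves only earlier layers, so it is a normalized conformal map of $\Omega_l$. The following cycles are Koebe's iteration for the finitely connected domain $F^{(s_{l-1})}(\Omega_l)$. By Koebe's convergence theorem, or by Theorem~\ref{th:finite}, we can choose $s_l$ so large that $|F^{(s_l)}-\Phi_l|\le1/l$ in $\Omega_l$.

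By Step 2, $F^{(s_l)}\to\Psi^{-1}$ locally uniformly in $\Omega$. The image $\Psi^{-1}(\Omega)=\Omega^*$ has the square $Q$ as a complementary component.
\end{proof}

\begin{thebibliography}{BKM09}\small

\bibitem[AM11]{AM11} V.~V. Andreev and T.~H. McNicholl. Estimating the error in the Koebe construction. \emph{Comput. Methods Funct. Theory} 11 (2011).

\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec and G.~Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem[Azz13]{Azz13} J.~Azzam. Bi-Lipschitz parts of quasisymmetric mappings. arXiv:1308.0558.

\bibitem[Bon11]{Bon11} M.~Bonk. Uniformization of Sierpi\'nski carpets in the plane. \emph{Invent. Math.} 186 (2011), 559--665.

\bibitem[BKM09]{BKM09} M.~Bonk, B.~Kleiner and S.~Merenkov. Rigidity of Schottky sets. \emph{Amer. J. Math.} 131 (2009), 409--443.

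\bibitem[Dor85]{Dor85} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem[Gai59]{Gai59} D.~Gaier. Untersuchungen zur Durchf\"uhrung der konformen Abbildung mehrfach zusammenh\"angender Gebiete. \emph{Arch. Rational Mech. Anal.} 3 (1959), 149--178.

\bibitem[Gal11]{Gal11} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. 2nd ed., Springer, 2011.

\bibitem[HS93]{HS93} Z.-X. He and O.~Schramm. Fixed points, Koebe uniformization and circle packings. \emph{Ann. of Math.} 137 (1993), 369--406.

\bibitem[Hen86]{Hen86} P.~Henrici. \emph{Applied and Computational Complex Analysis}, Vol.~3. Wiley, 1986.

\bibitem[H\"of21]{Hoe21} R.~M. H\"ofer. Convergence of the method of reflections for particle suspensions in Stokes flows. \emph{J. Differential Equations} 297 (2021), 81--109.

\bibitem[Koe10]{Koe10} P.~Koebe. \"Uber die konforme Abbildung mehrfach zusammenh\"angender Bereiche. \emph{Jahresber. Deutsch. Math.-Verein.} 19 (1910), 339--348.

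\bibitem[Koe20]{Koe20} P.~Koebe. Abhandlungen zur Theorie der konformen Abbildung VI. \emph{Math. Z.} 7 (1920), 235--301.

\bibitem[Koe22]{Koe22} P.~Koebe. \"Uber die konforme Abbildung endlich- und unendlich-vielfach zusammenh\"angender symmetrischer Bereiche. \emph{Acta Math.} 43 (1922), 263--287.

\bibitem[Luo26]{Luo26} Y.~Luo. Renormalized volume, generalized Loewner energy, and Grunsky determinant of multiply connected domains. arXiv:2611.16503.

\bibitem[Nas14]{Nas14} M.~M.~S. Nasser. Fast computation of the circular map. arXiv:1403.5380.

\bibitem[Nta25]{Nta25} D.~Ntalampekos. Quasiconformal characterization of Schottky sets. arXiv:2507.22658.

\bibitem[Nta26]{Nta26} D.~Ntalampekos. Uniformization problems in the plane: a survey. arXiv:2603.15098.

\bibitem[Ope26]{Ope26} OpenAI. Koebe's circle-domain conjecture. Preprint, github.com/openai/math, 2026.

\bibitem[Raj21]{Raj21} K.~Rajala. Uniformization of planar domains by exhaustion. arXiv:2111.00845.

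\bibitem[Sib68]{Sib68} R.~J. Sibner. Remarks on the Koebe Kreisnormierungsproblem. \emph{Comment. Math. Helv.} 43 (1968), 289--295.

\bibitem[Sul81]{Sul81} D.~Sullivan. On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions. In: \emph{Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton University Press, 1981, 465--496.

\end{thebibliography}

\end{document}
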